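\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\ES}{\mathcal{E}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\QA}{\mathsf{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lyap}{Lyap}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]

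\begin{document}

\title[The Lyapunov order]{The Lyapunov order and the conjecture of
  Cohen and Lewkowicz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The conjecture of Cohen and Lewkowicz on the Lyapunov order is proved.  If
  $A$ is a Lyapunov regular real matrix, $B$ lies in its bicommutant, and every
  solution of the Lyapunov inequality for~$A$ is one for~$B$, then $B=f(A)$ for
  a positive real odd rational function~$f$.  It is enough that~$A$ has no
  imaginary eigenvalues, and up to taking a closure the result holds for
  all~$A$.

  Over the complex numbers, the assumption on the bicommutant is superfluous.
  Over the real numbers, the matrices outside the bicommutant that dominate a
  Lyapunov regular~$A$ are determined.  They exist exactly if some non-real
  eigenvalue has a single Jordan block of maximal size.

  Finally, the complex result is extended to Lyapunov regular operators on
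  Hilbert space.  This gives a converse to von Neumann's inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

A \emph{Lyapunov solution} of a square matrix~$A$ is a Hermitian matrix~$H$
with $HA+A^*H\ge0$.  Equivalently, the quadratic form of~$H$ does not increase
along the solutions of $\dot v=-Av$.  A second matrix~$B$ \emph{dominates}~$A$,
written $A\preceq B$, if every Lyapunov solution of~$A$ is a Lyapunov solution
of~$B$.  For real matrices only real symmetric~$H$ are admitted.  This relation
is the \emph{Lyapunov order} of Cohen and Lewkowicz~\cite{CL09}.

The matrices dominating~$A$ form a convex cone that is closed under inversion.
Hence they include the \emph{convex invertible cone} generated by~$A$, which
consists of everything that can be built from~$A$ by sums, nonnegative
multiples, and inverses.  If~$A$ is real and has no imaginary eigenvalues,
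these are the matrices $f(A)$ with~$f$ a positive real odd rational
function~\cite{CL07}.  Such a matrix also belongs to the bicommutant $\{A\}''$.
Call~$A$ \emph{Lyapunov regular} if $\lambda+\bar\mu\neq0$ for all
$\lambda,\mu$ in its spectrum.  Cohen and Lewkowicz conjectured in~\cite{CL09}
that for real, Lyapunov regular~$A$ the two necessary conditions are
sufficient:
\begin{equation} \label{equ:conjecture}
  B\in\{A\}''\text{ and }A\preceq B
  \quad\Longrightarrow\quad
  B=f(A)\text{ with $f$ positive real odd}.
\end{equation}
See~\cite{HM1} for this formulation.  Thus the Lyapunov order should be the
Pick condition for interpolation at a matrix point.  The matrix~$A$ may have
arbitrary Jordan blocks, and its eigenvalues may lie on both sides of the
imaginary axis.

For diagonal matrices, the problem goes back to Youla and Saito~\cite{YS67}.
Cohen and Lewkowicz observed that for $B\in\{A\}''$ domination can be tested on
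a single extreme Lyapunov solution.  Ter Horst and van der Merwe~\cite{HM1}
proved that under the hypotheses of the conjecture, domination is equivalent to
the complete positivity of an associated linear map, and they expressed this by
a Hill--Pick matrix.  In~\cite{HM2} they established~\eqref{equ:conjecture} in
the suboptimal case, that is, under an additional nondegeneracy assumption on
this matrix.  This is the closest earlier result.  Complete positivity is also
the form in which the Lyapunov order enters the interpolation theorem of Muhly
and Solel~\cite{MS}.  For~$B$ outside the bicommutant, it is suggested
in~\cite{HM1} that the order may share the difficulties of the problem of
common Lyapunov solutions.

This article proves the conjecture and then examines each of its hypotheses.

Section~\ref{sec:Foster} collects elementary facts about the cone of all
matrices~$f(A)$ and about separating vectors.

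In Section~\ref{sec:Conjecture}, this cone is viewed inside the finite
dimensional quotient of the polynomial algebra by the minimal polynomial
of~$A$.  Every functional that is nonnegative on the cone is shown to come from
a Lyapunov solution.  Consequently, for arbitrary~$A$, the elements of $\{A\}''$
that dominate~$A$ form the closure of the cone.  The cone is closed if~$A$ has
no imaginary eigenvalues.  This proves~\eqref{equ:conjecture}, with a
function~$f$ whose degree is at most that of the minimal polynomial.

In Section~\ref{sec:Complex}, Liouville's theorem is used to show that over~$\C$
the relation $A\preceq B$ forces $B\in\{A\}''$.  This describes the complex
Lyapunov order for all pairs of matrices.

Over~$\R$ there are exceptions.  For Lyapunov regular~$A$ they are determined
in Section~\ref{sec:Real}.  Each pair of non-real eigenvalues with a single
largest Jordan block contributes two extra dimensions to the cone of dominating
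matrices, and nothing else does.

Section~\ref{sec:Operators} treats bounded, Lyapunov regular operators on a
complex Hilbert space.  Again $A\preceq B$ holds only if~$B$ is a function
of~$A$, with no commutation or complete positivity assumed.

\subsection{Notation}
\label{sec:Notation}

The ground field~$\K$ is $\R$ or~$\C$.  Inner products are linear in the first
variable, all spaces on which~$A$ acts are nonzero, and operators are bounded.
The number~$0$ counts as imaginary.  Let
$$
  L_A(H)=HA+A^*H,\qquad \Lyap(A)=\{H=H^*\mid L_A(H)\ge0\},
$$
where~$H$ has entries in~$\K$.  Thus $A\preceq B$ means
$\Lyap(A)\subset\Lyap(B)$.  The commutant $\{A\}'$ and the bicommutant
$\{A\}''$ are taken over~$\K$.  For a matrix, it is classical that
$\{A\}''=\K[A]$.  For invertible~$T$ we have
\begin{equation} \label{equ:congruence}
  L_B(T^*HT)=T^*L_{TBT^{-1}}(H)\,T.
\end{equation}
If~$T$ commutes with~$A$, this shows that $T^*\Lyap(A)T=\Lyap(A)$, and hence
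that $A\preceq B$ implies $A\preceq TBT^{-1}$.

If~$A$ is a matrix or an algebraic operator, $m$~denotes its monic minimal
polynomial and $d=\deg m$.  The quotient $\QA=\K[z]/(m)$ is identified with
$\K[A]$.  For $a\in\QA$, let $\tau(a)$ be the coefficient of~$z^{d-1}$ in the
representative of~$a$ of degree less than~$d$.  If this representative has
degree~$k$, then $\tau(z^{d-1-k}a)\neq0$.  Hence the bilinear form $\tau(ab)$
on~$\QA$ is nondegenerate.  For $\K=\R$ we extend~$\tau$ to $\C[z]/(m)$ by the
same rule.

\section{Foster functions and separating vectors}
\label{sec:Foster}

\begin{definition}
  A \emph{Foster function} over~$\K$ is a rational function with coefficients
  in~$\K$ of the form
  \begin{equation} \label{equ:Foster}
    f(z)=i\gamma+\alpha z+\sum_{j=1}^k\frac{\rho_j}{z-i\omega_j}
  \end{equation}
  with $k\ge0$, $\gamma\in\R$, $\alpha\ge0$, $\rho_j>0$, and distinct
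  $\omega_j\in\R$.  Its \emph{degree} is the number of its poles, including
  the one at~$\infty$ if $\alpha>0$.  For a matrix~$A$ over~$\K$, let
  $\Cone(A)\subset\QA$ be the set of all~$f(A)$, where~$f$ is a Foster function
  over~$\K$ without poles in $\Spec(A)$.
\end{definition}

For $\K=\R$, Foster functions are the nonnegative combinations of~$z$ and the
functions $z/(z^2+\omega^2)$, $\omega\ge0$.  By Foster's reactance theorem
these are precisely the positive real odd rational functions, with the zero
function included (see~\cite{CL07}).

\begin{lemma} \label{lem:easy}
  Every element of the closure of $\Cone(A)$ dominates~$A$.
\end{lemma}

\begin{proof}
  Let~$f$ be as in~\eqref{equ:Foster} and $R_j=(A-i\omega_j)^{-1}$.  Then
  $HR_j+R_j^*H=R_j^*L_A(H)R_j$, so that
  \begin{equation} \label{equ:Kraus}
    L_{f(A)}(H)=\alpha L_A(H)+\sum_{j=1}^k\rho_jR_j^*L_A(H)R_j.
  \end{equation}
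  Thus $A\preceq f(A)$.  The set of matrices dominating~$A$ is closed.
\end{proof}

It is convenient to normalize the summands in~\eqref{equ:Foster}.  Let
$$
  u_\omega(z)=\frac{1-i\omega z}{z-i\omega}
  =\frac{1+\omega^2}{z-i\omega}-i\omega,\qquad u_\infty(z)=z.
$$
Off the imaginary axis, $u_\omega$ depends continuously on the point~$\omega$
of the circle $\R\cup\{\infty\}$, locally uniformly in~$z$.

\begin{lemma} \label{lem:closed}
  If~$A$ has no imaginary eigenvalues, then $\Cone(A)$ is closed.  Moreover,
  for $B\in\Cone(A)$ there is a largest $t\ge0$ with $B-tA\in\Cone(A)$.
\end{lemma}

\begin{proof}
  Let~$M$ be the convex hull of the matrices $u_\omega(A)$ if $\K=\C$, and of
  the matrices $\frac12(u_\omega+u_{-\omega})(A)$ if $\K=\R$.  It is compact,
  being the convex hull of a compact set in a finite dimensional space.  The
  elements of $\Cone(A)$ are the matrices $i\gamma+sC$ with $s\ge0$, $C\in M$,
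  and $\gamma\in\R$, where $\gamma=0$ if $\K=\R$.

  Fix an eigenvalue~$\lambda$ and define $\psi(a)=\RE a(\lambda)/\RE\lambda$ for
  $a\in\QA$.  Then $\psi(i\gamma)=0$, $\psi(z)=1$, and
  $\RE u_\omega(\lambda)/\RE\lambda=(1+\omega^2)/|\lambda-i\omega|^2$.
  Hence~$\psi$ has a positive minimum on~$M$.  If a sequence
  $i\gamma_k+s_kC_k$ converges, it follows that~$(s_k)$ is bounded, and then
  that~$(\gamma_k)$ is bounded.  Passing to a subsequence shows that the limit
  lies in $\Cone(A)$.  Finally, $B-tA\in\Cone(A)$ implies $t\le\psi(B)$.
\end{proof}

Let~$A$ be an algebraic operator.  A vector~$x$ is called \emph{separating} if
$a\mapsto a(A)x$ is injective on~$\QA$.  Such vectors exist.  Indeed, for each
irreducible factor~$g$ of~$m$, of multiplicity~$e$, choose~$v_g$ with
$(m/g)(A)v_g\neq0$.  Then the sum of the vectors $(m/g^e)(A)v_g$ is separating.

\begin{lemma} \label{lem:separating}
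  Let~$A$ be an algebraic operator on a Hilbert space~$\HS$ over~$\K$ and
  let~$x$ be separating.  There is a bounded linear map $\pi\colon\HS\to\QA$
  with $\pi(x)=1$ and $\pi(Av)=z\pi(v)$ for all $v\in\HS$.  Moreover,
  $\{A\}'x=\HS$.
\end{lemma}

\begin{proof}
  Since~$x$ is separating, there is $c\in\HS$ with $\ip{a(A)x}{c}=\tau(a)$ for
  all $a\in\QA$.  Since $\tau(ab)$ is nondegenerate, the equations
  $\tau\bigl(a\pi(v)\bigr)=\ip{a(A)v}{c}$, $a\in\QA$, define $\pi(v)$, and~$\pi$
  has the required properties.  For $y\in\HS$, the operator
  $v\mapsto\pi(v)(A)\,y$ commutes with~$A$ and maps $x$ to~$y$.
\end{proof}

\section{Domination inside the bicommutant}
\label{sec:Conjecture}

In this section, $A$ is an arbitrary square matrix over~$\K$.  The following
lemma is a version of the Kalman--Yakubovich--Popov lemma, and the use of a
spectral factor goes back to Kalman~\cite{Kal63}.  The Hermitian form is
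obtained by a polynomial division, as for a Bezoutian.  No Lyapunov equation
has to be solved, so that nothing need be assumed about the spectrum.

\begin{lemma} \label{lem:dual}
  Let $\phi\colon\QA\to\R$ be $\R$-linear and nonnegative on $\Cone(A)$.  Then
  there are a Hermitian form~$h$ on~$\QA$ and $p\in\K[z]$ with $\deg p<d$ such
  that
  \begin{align}
    h(za,b)+h(a,zb)&=\tau(pa)\,\overline{\tau(pb)}, \label{equ:hLyap}\\
    \RE h(a,1)&=\phi(a) \label{equ:hphi}
  \end{align}
  for all $a,b\in\QA$.  If~$f$ is a Foster function over~$\K$ as
  in~\eqref{equ:Foster} without poles in $\Spec(A)$, then
  \begin{equation} \label{equ:phif}
    2\phi\bigl(f(A)\bigr)=\alpha|\tau(p)|^2
    +\sum_{j=1}^k\rho_j\frac{|p(i\omega_j)|^2}{|m(i\omega_j)|^2}.
  \end{equation}
\end{lemma}

\begin{proof}
  There is $q\in\K[z]$ with $\deg q<d$ and $\phi(a)=\RE\tau(qa)$ for all
  $a\in\QA$.  If $m(\zeta)\neq0$, the inverse of $z-\zeta$ modulo~$m$ is the
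  polynomial $-m(\zeta)^{-1}\bigl(m(z)-m(\zeta)\bigr)/(z-\zeta)$.  Since
  $\bigl(q(z)-q(\zeta)\bigr)/(z-\zeta)$ has degree less than $d-1$, we get
  \begin{equation} \label{equ:resolvent}
    \tau\bigl(q\cdot(z-\zeta)^{-1}\bigr)=-q(\zeta)/m(\zeta).
  \end{equation}
  Apply~$\phi$ to $(z-i\omega)^{-1}$ if $\K=\C$, and to the mean of
  $(z\pm i\omega)^{-1}$ if $\K=\R$.  In both cases it follows that the real
  polynomial
  $$
    W(\omega)=-2\RE\bigl(q(i\omega)\overline{m(i\omega)}\bigr)
  $$
  is nonnegative for all but finitely many $\omega\in\R$, hence for all.  Its
  degree is less than~$2d$.  Thus $W(\omega)=|p(i\omega)|^2$ for a
  polynomial~$p$ with $\deg p<d$.  If $W\neq0$, take as zeros of~$p$ the zeros
  of $W(-iz)$ in the open left half plane, together with its imaginary zeros
  with half their multiplicity.  For $\K=\R$ the polynomial~$W$ is even, so that
  this collection is invariant under conjugation and~$p$ can be taken real.

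  Write~$\bar a$ for the polynomial whose coefficients are conjugate to those
  of~$a$.  The polynomial
  $$
    F(z,w)=q(z)\bar m(w)+m(z)\bar q(w)+p(z)\bar p(w)
  $$
  vanishes at $(i\omega,-i\omega)$ for all $\omega\in\R$.  Hence $F=(z+w)G$ with
  $G\in\K[z,w]$ of degree less than~$d$ in each variable.  The coefficient
  matrix of~$G$ is Hermitian because that of~$F$ is.  The coefficient of~$w^d$
  in~$F$ is $q(z)$, and therefore so is the coefficient of~$w^{d-1}$ in~$G$.

  To a polynomial $M=\sum M_{jk}z^jw^k$ associate the sesquilinear form
  $$
    h_M(a,b)=\sum M_{jk}\,\tau(z^ja)\,\overline{\tau(z^kb)}
  $$
  on~$\QA$, and let $h=h_G$.  This form is Hermitian.  The left side
  of~\eqref{equ:hLyap} is $h_{(z+w)G}(a,b)=h_F(a,b)$.  Since $m=0$ in~$\QA$, only
  the last summand of~$F$ contributes, which gives~\eqref{equ:hLyap}.  Since
  $\tau(z^k)=0$ for $k<d-1$ and $\tau(z^{d-1})=1$, we have $h(a,1)=\tau(qa)$.
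  This gives~\eqref{equ:hphi}.

  In particular, $\tau(q)=h(1,1)$ is real, and $2\RE\tau(qz)=|\tau(p)|^2$
  by~\eqref{equ:hLyap}.  Together with~\eqref{equ:resolvent} and the choice
  of~$p$, this yields~\eqref{equ:phif}.
\end{proof}

\begin{theorem} \label{the:closure}
  Let~$A$ be any square matrix over~$\K$ and $B\in\{A\}''$.  Then $A\preceq B$
  if and only if~$B$ lies in the closure of $\Cone(A)$.
\end{theorem}

\begin{proof}
  One implication is Lemma~\ref{lem:easy}.  Suppose that $B=b(A)$ is not in the
  closure of the convex cone $\Cone(A)$.  Then there is an $\R$-linear
  functional~$\phi$ on~$\QA$ that is nonnegative on $\Cone(A)$ and has
  $\phi(b)<0$.  Take $h$ and~$p$ from Lemma~\ref{lem:dual} and $x$ and~$\pi$ from
  Lemma~\ref{lem:separating}.  Define a Hermitian matrix~$H$ over~$\K$ by
  $\ip{Hv}{v'}=h\bigl(\pi(v),\pi(v')\bigr)$.  By~\eqref{equ:hLyap},
  $$
    \ip{L_A(H)v}{v}=\bigl|\tau\bigl(p\,\pi(v)\bigr)\bigr|^2\ge0,
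  $$
  so that $H\in\Lyap(A)$.  On the other hand, \eqref{equ:hphi} gives
  $$
    \ip{L_B(H)x}{x}=2\RE h(b,1)=2\phi(b)<0.
  $$
  Thus~$B$ does not dominate~$A$.
\end{proof}

\begin{theorem} \label{the:main}
  Let~$A$ be a square matrix over~$\K$ without imaginary eigenvalues and let
  $B\in\{A\}''$.  Then $A\preceq B$ if and only if $B=f(A)$ for a Foster
  function~$f$ over~$\K$.  In this case~$f$ can be chosen of degree at
  most~$d$.
\end{theorem}

\begin{proof}
  The equivalence follows from Theorem~\ref{the:closure} and
  Lemma~\ref{lem:closed}.  To bound the degree, let~$t$ be maximal with
  $B'=B-tA\in\Cone(A)$.  Then~$B'$ is not in the relative interior of
  $\Cone(A)$.  Hence there is an $\R$-linear functional~$\phi$ with $\phi(B')=0$
  that is nonnegative but not identically zero on $\Cone(A)$.
  By~\eqref{equ:phif}, the associated polynomial~$p$ is not zero.

  Write $B'=f(A)$ with~$f$ as in~\eqref{equ:Foster}.  Then every term
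  in~\eqref{equ:phif} vanishes.  Thus each finite pole of~$f$ is a zero of~$p$.
  If~$f$ has a pole at~$\infty$, then $\tau(p)=0$, that is, $\deg p\le d-2$.  In
  either case $\deg f\le d-1$.  The function $f(z)+tz$ has degree at most~$d$
  and maps $A$ to~$B$.
\end{proof}

\begin{corollary} \label{cor:CL}
  The conjecture~\eqref{equ:conjecture} is true.  If~$A$ is real and Lyapunov
  regular, then the convex invertible cone generated by~$A$ is
  $\{B\in\{A\}''\mid A\preceq B\}$.
\end{corollary}

\begin{proof}
  A Lyapunov regular matrix has no imaginary eigenvalues, so that
  Theorem~\ref{the:main} applies and the set in question is $\Cone(A)$.  It is
  a convex cone containing~$A$, and it is closed under inversion because
  $L_{B^{-1}}(H)=(B^{-1})^*L_B(H)B^{-1}$.  It is the smallest such cone because
  $A(A^2+\omega^2)^{-1}=(A+\omega^2A^{-1})^{-1}$.
\end{proof}

\begin{example}
  The closure in Theorem~\ref{the:closure} cannot be omitted in general.  Let
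  $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
  $A=J\oplus1$.  The real Foster function $\epsilon z/(z^2+1+\epsilon)$ maps~$A$
  to $J\oplus\epsilon/(2+\epsilon)$.  Hence $J\oplus0$ lies in $\{A\}''$ and
  dominates~$A$.  It is not in $\Cone(A)$, since a real Foster function that
  vanishes at~$1$ is zero.
\end{example}

\section{The complex Lyapunov order}
\label{sec:Complex}

In this section, $\K=\C$.  The first lemma is stated for operators because it
is needed again in Section~\ref{sec:Operators}.

\begin{lemma} \label{lem:Liouville}
  Let~$A$ be a complex matrix, or an operator on a complex Hilbert space whose
  spectrum does not meet the imaginary axis.  If $A\preceq B$, then
  $B\in\{A\}''$.
\end{lemma}

\begin{proof}
  First we show that $\Lyap(A)$ contains an injective operator~$H$.  This
  property is invariant under similarity by~\eqref{equ:congruence} and passes
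  to finite direct sums.  If the spectrum of~$\pm A$ lies in the open right half
  plane, take
  \begin{equation} \label{equ:definite}
    H=\pm\int_0^\infty e^{\mp tA^*}e^{\mp tA}\,dt,
  \end{equation}
  for which $L_A(H)=1$.  It remains to consider a Jordan block with
  eigenvalue~$i\omega$.  It is similar to $i\omega+iN$, where~$N$ is the standard
  nilpotent block.  The matrix~$H$ with ones on the antidiagonal and zeros
  elsewhere satisfies $HN=N^*H$ and hence $L_{i\omega+iN}(H)=0$.

  Now let $X\in\{A\}'$.  For all $t\in\C$, the operator $e^{tX}Be^{-tX}$
  dominates~$A$.  Hence the entire function
  $t\mapsto\ip{He^{tX}Be^{-tX}v}{v}$ has nonnegative real part for every
  vector~$v$.  By Liouville's theorem it is constant.  Differentiating at $t=0$
  and polarizing gives $H(XB-BX)=0$, so that $XB=BX$.
\end{proof}

\begin{theorem} \label{the:complex}
  Let $A$ and~$B$ be arbitrary complex $n\times n$-matrices.  Then $A\preceq B$
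  if and only if~$B$ lies in the closure of $\Cone(A)$.  If~$A$ has no imaginary
  eigenvalues, this happens if and only if $B=f(A)$ for a Foster function~$f$ of
  degree at most~$d$.
\end{theorem}

\begin{proof}
  Combine Lemma~\ref{lem:Liouville} with Theorems \ref{the:closure}
  and~\ref{the:main}.
\end{proof}

If~$A$ is Lyapunov regular, then~$L_A$ is bijective, and $A\preceq B$ means that
$L_BL_A^{-1}$ is a positive map.  For $B\in\{A\}''$, the next statement is the
complex case of Theorem~1.1 of~\cite{HM1}.

\begin{corollary} \label{cor:cp}
  Let~$A$ be a Lyapunov regular complex matrix and let~$B$ be arbitrary.  If
  $L_BL_A^{-1}$ is positive, then it is completely positive.
\end{corollary}

\begin{proof}
  By Theorem~\ref{the:complex} and~\eqref{equ:Kraus}, the map has the form
  $Y\mapsto\alpha Y+\sum\rho_jR_j^*YR_j$.
\end{proof}

\section{Real matrices outside the bicommutant}
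\label{sec:Real}

In this section, $\K=\R$ and~$A$ is a Lyapunov regular $n\times n$-matrix.  Only
real one-parameter groups in the commutant are available now, and compact ones
give no information.  Lemma~\ref{lem:Liouville} actually fails.

\begin{example} \label{exa:rotation}
  Let $A=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ and
  $B=\left(\begin{smallmatrix}3&0\\0&1\end{smallmatrix}\right)$.  The matrix
  $H=\left(\begin{smallmatrix}a+b&c\\c&a-b\end{smallmatrix}\right)$ lies in
  $\Lyap(A)$ iff $a\ge0$ and $a^2\ge2b^2+2c^2$.  It lies in $\Lyap(B)$ iff
  $a\ge0$ and $a^2\ge b^2+\frac43c^2$.  Hence $A\preceq B$, although
  $AB\neq BA$.
\end{example}

\begin{lemma} \label{lem:bounded}
  If $A\preceq B$, then~$B$ commutes with every idempotent and every nilpotent
  element of~$\{A\}'$.
\end{lemma}

\begin{proof}
  Let~$P_\pm$ be the spectral projections of~$A$ for the right and left half
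  planes.  Applying~\eqref{equ:definite} on their ranges yields positive
  semidefinite matrices~$H_\pm$ with $\Ker H_\pm=\Ker P_\pm$ and
  $\pm H_\pm\in\Lyap(A)$.  If $v\in\Ker H_\pm$, then $\ip{L_B(H_\pm)v}{v}=0$.
  Since $L_B(H_\pm)$ is semidefinite, this implies $H_\pm Bv=L_B(H_\pm)v=0$.
  Hence~$B$ preserves both kernels, that is, it commutes with~$P_\pm$.

  Let $C=B(P_+-P_-)$.  Then $(H_++H_-)C=H_+B-H_-B$.  Thus the symmetric
  part~$C_s$ of~$C$ with respect to the inner product defined by $H_++H_-$ is
  positive semidefinite.  In the Hilbert--Schmidt norm for this inner product,
  $$
    \|C\|_2^2=2\|C_s\|_2^2-\tr(C^2)\le2(\tr C)^2-\tr(C^2).
  $$
  The same argument applies to $TBT^{-1}$ for every invertible $T\in\{A\}'$.
  This replaces~$C$ by $TCT^{-1}$ and leaves the right side unchanged.  Since
  $B=C(P_+-P_-)$, the matrices $TBT^{-1}$ form a bounded set.

  Let $X\in\{A\}'$.  If~$X$ is nilpotent, the entries of $e^{tX}Be^{-tX}$ are
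  polynomials in~$t$.  If~$X$ is idempotent, they are linear combinations of
  $1$, $e^t$, and~$e^{-t}$.  Being bounded on~$\R$, they are constant in both
  cases.  Thus $XB=BX$.
\end{proof}

Let $\R^n=\bigoplus V_\lambda$ be the primary decomposition for~$A$, indexed by
the eigenvalues with $\IM\lambda\ge0$.  If $\IM\lambda>0$, there is a polynomial
in~$A$ that defines a complex structure on~$V_\lambda$ for which
$A|_{V_\lambda}=\lambda+N$ with~$N$ complex linear and nilpotent.  The
restriction of~$\R[A]$ to~$V_\lambda$ is then~$\C[N]$.  Let~$e$ be the least
integer with $N^e=0$.

\begin{definition}
  An eigenvalue~$\lambda$ with $\IM\lambda>0$ is \emph{exceptional} if
  $N^{e-1}$ has complex rank one, that is, if there is only one Jordan block of
  maximal size for~$\lambda$.  In this case, $\NS_\lambda$~denotes the space of
  conjugate linear maps $K\colon V_\lambda\to\Ran N^{e-1}$ that vanish on
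  $\Ker N^{e-1}$, extended by zero on the other primary components.  The set of
  exceptional eigenvalues is denoted by~$\Lambda$.
\end{definition}

The space~$\NS_\lambda$ has complex dimension one, where scalars act on the
values of~$K$.  Fix a separating vector~$c$ for~$A^*$ and let
$H_c=L_A^{-1}(cc^*)$.  For $B\in\{A\}''$, the criterion in the next theorem
reduces to a test on a single Lyapunov solution, as in~\cite{CL09}.

\begin{theorem} \label{the:real}
  Let~$A$ be real and Lyapunov regular.  A real matrix~$B$ dominates~$A$ if and
  only if
  \begin{equation} \label{equ:shape}
    B=b(A)+\sum_{\lambda\in\Lambda}K_\lambda
    \qquad\text{with $b\in\R[z]$, $K_\lambda\in\NS_\lambda$},
  \end{equation}
  and $L_{B_\theta}(H_c)\ge0$ for all $\theta\in\R^\Lambda$, where
  $B_\theta=b(A)+\sum e^{i\theta_\lambda}K_\lambda$.

  The matrices dominating~$A$ span the whole space
  $\R[A]\oplus\bigoplus_{\lambda\in\Lambda}\NS_\lambda$, which has dimension
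  $d+2|\Lambda|$.
\end{theorem}

\begin{proof}
  Assume that $A\preceq B$.  The first step is to prove~\eqref{equ:shape}.  By
  Lemma~\ref{lem:bounded}, $B$~preserves each~$V_\lambda$.  Since~$\R[A]$ contains
  the primary projections, we may consider one component at a time.  Decompose
  it into Jordan blocks $V^1,\dots,V^s$ of sizes $e=e_1\ge\dots\ge e_s$,
  over~$\R$ if~$\lambda$ is real and over~$\C$ otherwise.  Let $E_1,\dots,E_s$ be
  the corresponding idempotents and $N=A|_{V_\lambda}-\lambda$.  Over the same
  field, the commutant of~$A|_{V_\lambda}$ is spanned by the~$E_j$, the
  nilpotent elements $N^kE_j$ with $k\ge1$, and the square zero elements
  $E_jXE_l$ with $j\neq l$ and~$X$ in the commutant.  For real~$\lambda$,
  Lemma~\ref{lem:bounded} therefore gives $B|_{V_\lambda}\in\R[N]$.

  For $\IM\lambda>0$, write $B|_{V_\lambda}=B_1+K$ with~$B_1$ complex linear
  and~$K$ conjugate linear.  Elements of the commutant are complex linear.
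  Hence $B_1$ and~$K$ separately commute with its idempotent and nilpotent
  elements.  It follows that $B_1\in\C[N]$.  If~$X$ is a nilpotent element of
  the commutant, so is~$iX$.  Thus $KX=XK$ and $-iKX=iXK$, which gives
  $KX=XK=0$.

  For $j\ge2$ there is a surjection $V^1\to V^j$ commuting with~$N$.  Extended
  by zero, it is nilpotent, so that~$K$ vanishes on~$V^j$.  If $e_2=e$, there
  is also such a surjection $V^2\to V^1$, and $K=0$.  Otherwise~$\lambda$ is
  exceptional.  Since $KN=0$, the map~$K$ vanishes on
  $NV^1\oplus V^2\oplus\dots\oplus V^s=\Ker N^{e-1}$.  Since $K=KE_1=E_1K$ and
  $NK=0$, its range lies in $V^1\cap\Ker N=\Ran N^{e-1}$.  This
  proves~\eqref{equ:shape}.

  Next let~$B$ be any matrix of the form~\eqref{equ:shape}.  The cone $\Lyap(A)$
  is generated by the matrices $L_A^{-1}(yy^*)$, $y\in\R^n$.  By
  Lemma~\ref{lem:separating} for~$A^*$, the vectors $y=T^*c$ with $T\in\{A\}'$
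  invertible are dense in~$\R^n$, and for them $L_A^{-1}(yy^*)=T^*H_cT$.
  By~\eqref{equ:congruence}, $A\preceq B$ is thus equivalent to
  $L_{TBT^{-1}}(H_c)\ge0$ for all such~$T$.  For $\lambda\in\Lambda$, the
  map~$N^{e-1}$ identifies the complex lines $V_\lambda/\Ker N^{e-1}$ and
  $\Ran N^{e-1}$.  Hence~$T$ acts on both by the same scalar $t_\lambda\neq0$,
  and
  $$
    TK_\lambda T^{-1}=(t_\lambda/\bar t_\lambda)K_\lambda.
  $$
  The numbers~$t_\lambda$ can be prescribed arbitrarily, by taking~$T$ scalar on
  each primary component.  So the matrices $TBT^{-1}$ are exactly
  the~$B_\theta$.  This proves the criterion.

  Finally, let $U=\{v\mid c^*A^kv=0\text{ for all }k\ge0\}$.  The equation
  defining~$H_c$ can be solved on $\R^n/U$, so that $H_cU=0$ by uniqueness.  For
  $\lambda\in\Lambda$, the space $U\cap V_\lambda$ is a complex subspace invariant
  under~$N$.  It cannot contain the line $\Ran N^{e-1}$, because this is the
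  range of a nonzero polynomial in~$A$ and~$c$ is separating for~$A^*$.  Thus
  $U\cap V_\lambda\subset\Ker N^{e-1}$ and $\NS_\lambda U=0$.  Consequently,
  $L_D(H_c)U=0$ for every~$D$ of the form~\eqref{equ:shape}.

  Let $F=\sum_{j=1}^dA(A^2+j^2)^{-1}\in\Cone(A)$.  By~\eqref{equ:Kraus},
  $$
    \ip{L_F(H_c)v}{v}=\sum_{j=1}^d|c^*(A-ij)^{-1}v|^2
  $$
  for $v\in\R^n$.  The function $m(z)\,c^*(A-z)^{-1}v$ is a polynomial of degree
  less than~$d$, so the sum vanishes only for $v\in U$.  Hence $L_F(H_c)$ is
  positive definite on $\R^n/U$.  The matrices~$D_\theta$ form a bounded set.
  Therefore $F+\epsilon D$ satisfies the criterion for small $\epsilon>0$,
  and~$D$ is in the span of two matrices that dominate~$A$.
\end{proof}

\begin{corollary} \label{cor:real}
  Let~$A$ be real and Lyapunov regular.
  \begin{enumerate}[(i)]
  \item If $A\preceq B$ and $AB=BA$, then $B=f(A)$ for a positive real odd
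    rational function~$f$.
  \item The relation $A\preceq B$ alone implies this for all~$B$ if and only
    if~$A$ has no exceptional eigenvalue.  In particular, it does so if
    $\Spec(A)\subset\R$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  A matrix commuting with~$A$ is complex linear on~$V_\lambda$ for
  $\lambda\in\Lambda$, so that all~$K_\lambda$ in~\eqref{equ:shape} vanish.  Now
  both assertions follow from Theorems \ref{the:main} and~\ref{the:real}.
\end{proof}

The criterion of Theorem~\ref{the:real} involves a torus of dimension
$|\Lambda|$, and we do not know how to reduce it to a single matrix inequality.

\begin{problem}
  Can the real Lyapunov order between matrices with rational entries be decided
  in polynomial time?
\end{problem}

\section{Operators on Hilbert space}
\label{sec:Operators}

Let~$A$ be a Lyapunov regular operator on a complex Hilbert space~$\HS$.  Its
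spectrum does not meet the imaginary axis.  Let~$P_\pm$ be the Riesz projections
for the right and left half planes and $\HS_\pm=P_\pm\HS$.  Let~$\PC$ be the set
of holomorphic functions~$f$ on $\C\setminus i\R$ with $\RE f(z)\ge0$ for
$\RE z>0$ and $f(-\bar z)=-\overline{f(z)}$.  By the Herglotz representation,
these are the functions
\begin{equation} \label{equ:Herglotz}
  f=i\gamma+\int u_\omega\,d\mu(\omega)
\end{equation}
with $\gamma\in\R$ and~$\mu$ a finite positive measure on $\R\cup\{\infty\}$.
Write $\Cay(z)=(1-z)/(1+z)$ for the Cayley transform.

Separating vectors need no longer generate complemented subspaces.  Therefore,
we first interpolate at one vector at a time.  The method is the standard
lurking isometry argument (see~\cite{AM02}).  It is used in a similar way in
Rantzer's proof of the Kalman--Yakubovich--Popov lemma~\cite{Ran96}.

\begin{lemma} \label{lem:local}
  If $A\preceq B$, then for every $x\in\HS$ there is $f\in\PC$ with $Bx=f(A)x$.
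\end{lemma}

\begin{proof}
  We may assume $x\neq0$ and, after multiplying~$A$ by a positive number,
  $\|A\|<1$.  Let $y=Bx$.  The map~$L_A$ on the bounded operators and the map
  $Z\mapsto AZ+ZA^*$ on the trace class are invertible.  Indeed, each is a sum
  of two commuting maps with spectra in $\Spec(A)$ and $\Spec(A^*)$.  Let~$Z$ be
  the self-adjoint trace class operator with $AZ+ZA^*=yx^*+xy^*$.  For
  $c\in\HS$ and $H=L_A^{-1}(cc^*)\in\Lyap(A)$,
  $$
    \ip{Zc}{c}=\tr\bigl(ZL_A(H)\bigr)=\tr\bigl(H(AZ+ZA^*)\bigr)
    =\ip{L_B(H)x}{x}\ge0.
  $$
  Thus $Z=SS^*$ for an operator $S\colon\ES\to\HS$ defined on some Hilbert
  space~$\ES$.  The row operators
  $$
    M_1=\begin{pmatrix}(1+A)S&x-y\end{pmatrix},\qquad
    M_2=\begin{pmatrix}(1-A)S&x+y\end{pmatrix}
  $$
  from $\ES\oplus\C$ to~$\HS$ satisfy $M_1M_1^*=M_2M_2^*$.  Enlarge~$\ES$ by a
  summand of sufficiently large infinite dimension on which $S=0$.  Then
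  $M_1=M_2W$ for a unitary $W=(W_{jk})_{j,k=1,2}$ on $\ES\oplus\C$.  Its transfer
  function
  $$
    s(\zeta)=W_{22}+\sum_{k\ge0}\zeta^{k+1}W_{21}W_{11}^kW_{12}
  $$
  is holomorphic and bounded by~$1$ in the unit disk.

  Let $T=\Cay(A)$ and $Y=(1+A)S$.  The equation $M_1=M_2W$ reads
  $$
    Y=TYW_{11}+(x+y)W_{21},\qquad x-y=TYW_{12}+(x+y)W_{22}.
  $$
  The restriction~$T_+$ of~$T$ to~$\HS_+$ has spectral radius less than~$1$.
  Apply~$P_+$, iterate the first equation, and substitute in the second.  The
  result is
  $$
    P_+(x-y)=s(T_+)P_+(x+y).
  $$
  The inverse of the restriction~$T_-$ to~$\HS_-$ also has spectral radius less
  than~$1$.  The same computation for $M_2=M_1W^*$ gives
  $$
    P_-(x+y)=\tilde s(T_-^{-1})P_-(x-y),
    \qquad\text{where }\tilde s(\zeta)=\overline{s(\bar\zeta)}.
  $$
  If~$s$ were the constant~$-1$, these two equations would give $x=0$.  So~$s$
  omits the value~$-1$ by the maximum principle, and
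  $$
    P_+y=(\Cay\circ s)(T_+)P_+x,\qquad
    P_-y=-(\Cay\circ\tilde s)(T_-^{-1})P_-x.
  $$
  Let $f=\Cay\circ s\circ\Cay$ on the right half plane.  Its extension to an
  element of~$\PC$ is $-(\Cay\circ\tilde s)\bigl((1+z)/(1-z)\bigr)$ on the left
  half plane.  Thus $y=f(A)x$.
\end{proof}

It remains to make~$f$ independent of~$x$.  Arguments of this kind are familiar
from algebraic reflexivity~\cite{Had83}.  We use Kaplansky's lemma: a bounded
operator is algebraic if each vector is annihilated by some nonzero polynomial
in it (see~\cite{RR73}).

\begin{theorem} \label{the:operators}
  Let $A$ and~$B$ be operators on a complex Hilbert space, with~$A$ Lyapunov
  regular.  Then the following are equivalent:
  \begin{enumerate}[(i)]
  \item $A\preceq B$;
  \item $B=f(A)$ for some $f\in\PC$;
  \item $L_BL_A^{-1}$ is completely positive.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply~\eqref{equ:Kraus} to the functions~$u_\omega$ and integrate as
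  in~\eqref{equ:Herglotz}.  This shows that (ii) implies~(iii), and (iii)
  clearly implies~(i).

  Assume~(i).  Then $B\in\{A\}''$ by Lemma~\ref{lem:Liouville}.  We claim that
  there is $x_+\in\HS_+$ with the following property: if $f\in\PC$ and
  $C=B-f(A)$ annihilates~$x_+$, then~$C$ vanishes on~$\HS_+$.  This is trivial if
  $\HS_+=0$.

  First suppose that~$A|_{\HS_+}$ is algebraic, and let~$x_+$ be separating for
  it.  By Lemma~\ref{lem:separating}, every $v\in\HS_+$ is of the form~$Xx_+$,
  where~$X$ commutes with~$A|_{\HS_+}$.  Since $XP_+\in\{A\}'$, we get
  $Cv=XP_+Cx_+=0$.

  Otherwise, Kaplansky's lemma provides $x_+\in\HS_+$ that is not annihilated by
  any nonzero polynomial in~$A$.  A nonzero holomorphic function~$g$ on the right
  half plane is the product of a polynomial and a function without zeros on the
  spectrum of~$A|_{\HS_+}$.  Hence also $g(A)x_+\neq0$.  Let $v\in\HS_+$.  By
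  Lemma~\ref{lem:local} there are holomorphic functions $g_1,g_2$ on the right
  half plane with
  $$
    Cv=g_1(A)v,\qquad Cv=C(x_++v)=g_2(A)(x_++v).
  $$
  Thus $g_2(A)x_+=(g_1-g_2)(A)v$.  Applying~$C$ yields
  $$
    0=(g_1-g_2)(A)\,g_1(A)v=(g_1g_2)(A)x_+.
  $$
  Therefore $g_1g_2=0$, so that $g_1=0$ or $g_2=0$.  In both cases $Cv=0$, and the
  claim is proved.

  Choose $x_-\in\HS_-$ in the same way.  By Lemma~\ref{lem:local} there is
  $f\in\PC$ such that $B-f(A)$ annihilates $x_++x_-$.  This operator commutes
  with~$P_\pm$, so it annihilates both $x_+$ and~$x_-$.  Hence it is zero.
\end{proof}

For the unit disk, this becomes a converse to von Neumann's inequality.

\begin{corollary} \label{cor:vN}
  Let $T$ and~$S$ be operators on a complex Hilbert space, and assume that~$T$
  has spectral radius less than~$1$.  Then the following are equivalent:
  \begin{enumerate}[(i)]
  \item $S$ is a contraction in every equivalent Hilbert space norm in which~$T$
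    is a contraction;
  \item $S=s(T)$ for a holomorphic function~$s$ on the unit disk with $|s|\le1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By von Neumann's inequality, (ii) implies~(i).  Assume~(i).  The operator
  $A=\Cay(T)$ has its spectrum in the open right half plane, and
  \begin{equation} \label{equ:Stein}
    L_A(H)=2(1+T^*)^{-1}(H-T^*HT)(1+T)^{-1}.
  \end{equation}
  If $H\in\Lyap(A)$, then $H\ge T^{*k}HT^k$ for all~$k$, so that $H\ge0$.  Let
  $H_0=\sum_{k\ge0}T^{*k}T^k$.  For $\epsilon>0$, the operator $H+\epsilon H_0$
  defines an equivalent norm in which~$T$, and hence~$S$, is a contraction.  It
  follows that~$S$ has spectral radius at most~$1$ and that $S^*HS\le H$.

  For $0<r<1$, the identity~\eqref{equ:Stein} with~$rS$ in place of~$T$ now
  shows that $A\preceq\Cay(rS)$.  By Theorem~\ref{the:operators},
  $\Cay(rS)=f_r(A)$ with $f_r\in\PC$.  Thus $rS=s_r(T)$, where
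  $s_r=\Cay\circ f_r\circ\Cay$ is bounded by~$1$ on the disk.  By Montel's
  theorem, $s_r$~converges locally uniformly along some sequence $r\to1$, and the
  limit~$s$ satisfies $S=s(T)$.
\end{proof}

\end{document}
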